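\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\dee}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\limset}{\Lambda_\Omega(\Gamma)}
\newcommand{\Cor}{\mathrm{Cor}_\Omega(\Gamma)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dist}{dist}

\title[Expansion and convex cocompactness via order intervals]{Expansion
  and convex cocompactness in projective space via order intervals}
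\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of Weisman's theorem that
  convex cocompact actions on properly convex domains are
  characterized by expansion, in Grassmannians, at the faces of the
  limit set. Both implications come from elementary properties of the
  order intervals of the cone over the domain. The proof needs neither
  Benz\'ecri's compactness theorem nor its relative version, and it
  constructs no auxiliary projective transformations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A discrete group of isometries of real hyperbolic space is convex
cocompact exactly when each of its limit points has a neighborhood in
the sphere at infinity which some group element expands. This
observation of Sullivan \cite{Sul85} has a counterpart in higher rank:
Kapovich--Leeb--Porti \cite{KLP17,KLP18} described Anosov subgroups in
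terms of expansion on flag manifolds, and used that expansion to prove
cocompactness of domains of discontinuity.

Danciger--Gu\'eritaud--Kassel \cite{DGK} introduced a notion of convex
cocompactness in projective space which also covers groups that are
not word-hyperbolic. Let $\Omega \subset \RP^{d-1}$, $d \ge 2$, be a
\emph{properly convex domain}, that is, a nonempty bounded convex open
subset of an affine chart. Convexity in $\overline\Omega$ will always
refer to such a chart. Write $\Aut(\Omega)$ for the stabilizer of
$\Omega$ in $\PGL(d,\R)$.

\begin{defn}[{\cite[Definition 1.11]{DGK}}]
  The \emph{full orbital limit set} $\limset$ of a discrete subgroup
  $\Gamma \subset \Aut(\Omega)$ consists of the points of $\dee\Omega$
  lying in the closure of some $\Gamma$-orbit in $\Omega$. The
  \emph{convex core} $\Cor$ is the intersection of $\Omega$ with the
  convex hull of $\limset$. The action on $\Omega$ is \emph{convex
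    cocompact} if $\Cor$ is nonempty and has compact quotient by
  $\Gamma$.
\end{defn}

Weisman \cite{Wei} found the analogue of Sullivan's criterion for
these actions. The purpose of this paper is to give a simpler proof of
his theorem.

\subsection{Convex cocompactness and expansion at faces}

The \emph{face} $F_\Omega(z)$ of a point $z \in \dee\Omega$ is the
union of $\{z\}$ and all open segments in $\dee\Omega$ through
$z$. Its \emph{support} is its linear span, an element of the
Grassmannian $\Gr(k,d)$ for some $1 \le k < d$. The \emph{faces of} a
set $\Lambda \subset \dee\Omega$ are the faces of its points. We call
$\Lambda$ \emph{boundary-convex} if $\Lambda \cap H$ is convex for
each supporting hyperplane $H$ of $\Omega$.

\begin{defn}[{\cite[Definition 3.1]{Wei}}]
  Equip each $\Gr(k,d)$ with a Riemannian distance $d_k$. An element
  $\gamma \in \PGL(d,\R)$ is \emph{$\lambda$-expanding near}
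  $V \in \Gr(k,d)$ if
  \[
    d_k(\gamma W, \gamma W') \ge \lambda\, d_k(W,W')
  \]
  for all $W,W'$ in a neighborhood of $V$. A group $\Gamma$ is
  \emph{expanding at the faces of $\Lambda$} if, for each face of
  $\Lambda$, some element of $\Gamma$ is $\lambda$-expanding near the
  support of that face for some $\lambda > 1$. It is \emph{uniformly}
  expanding at the faces of $\Lambda$ if one $\lambda > 1$ serves for
  all of them.
\end{defn}

\begin{thm}[{Weisman \cite[Theorem 1.5]{Wei}}]
  \label{thm:main}
  For a properly convex domain $\Omega$ and a discrete subgroup
  $\Gamma \subset \Aut(\Omega)$, these two conditions are equivalent,
  whichever Riemannian metrics are chosen on the Grassmannians.
  \begin{enumerate}
  \item The action of $\Gamma$ on $\Omega$ is convex cocompact.
  \item $\Gamma$ is uniformly expanding at the faces of some closed,
    invariant, boundary-convex set $\Lambda \subset \dee\Omega$ which
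    contains all of its faces and whose convex hull meets $\Omega$.
  \end{enumerate}
  Any set $\Lambda$ as in \textup{(2)} equals $\limset$.
\end{thm}

\begin{remark}
  \label{rem:nonuniform}
  As in \cite[Remark 1.6]{Wei}, uniformity can be dropped from (2)
  when the metric is suitably chosen. We prove this both for the
  standard Riemannian metrics and for the Hausdorff distance used in
  \cite{Wei}; see Remark~\ref{rem:hausdorff}. Our argument never uses
  discreteness of $\Gamma$.
\end{remark}

\subsection{Order intervals}

Most of the original proof is spent on (1) $\implies$ (2). Weisman
proves a version of Benz\'ecri's compactness theorem \cite{Ben60}
relative to a direct sum decomposition, uses it to construct
``pseudo-loxodromic'' sequences in $\PGL(d,\R)$, and compares these
with sequences in $\Gamma$ \cite[Sections 4 and 5]{Wei}. This provides
a controlled complement to the support $V$ of a face, to which an
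expansion estimate of Bochi--Potrie--Sambarino \cite[Lemma A.10]{BPS}
applies.

We do without the complement. The derivative of a linear map at
$V \in \Gr(k,d)$ only involves the maps it induces on $V$ and on
$\R^d/V$, and both can be estimated directly. Let $K$ be the closed
cone over $\Omega$, and attach to $x \in K$ the \emph{order interval}
\[
  I(x) = \{v \in \R^d : x + v \in K \text{ and } x - v \in K\}.
\]
If $x \in \dee K$ and $p$ is interior to $K$, the sets $I(x + p/n)$
decrease to $I(x)$, which is a neighborhood of $0$ in the support $V$
of the face of $[x]$. Cocompactness gives linear maps $g_n$,
representing elements of $\Gamma$, which carry $I(x + p/n)$ to sets
comparable to the unit ball. These maps are bounded on $V$, because
all the intervals contain $I(x)$. They expand $\R^d/V$ more and more,
because the intervals collapse onto $V$. This is the required
expansion.

For (2) $\implies$ (1) we follow Sullivan's scheme, as do
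\cite{KLP18,DGK,Wei}: expanding elements push points away from the
boundary. Here too the interval $I(x)$ shortens the argument. A single
convex combination shows that an element which expands at the support
of a face pushes all points near $[x]$ inward. This replaces the
sequences of auxiliary subspaces in \cite[Proposition 3.4]{Wei}.

\subsection{Related work}

Order intervals are classical. They are the unit balls of the Finsler
structure of Thompson's metric \cite{Nus94}, and Lemma~\ref{lem:faces}
is the usual description of faces as the ``parts'' of a cone. The
relation between metric and infinitesimal expansion in
Lemma~\ref{lem:derivative} is also standard; see \cite[Appendix]{KL}.

Apart from \cite{Wei}, the closest result we know is due to
Islam--Zimmer \cite[Proposition 5.7]{IZ}. They follow a ray towards a
face and obtain, as a limit of group elements, an endomorphism mapping
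$\Omega$ onto that face. Our Lemma~\ref{lem:limit_set} is a form of
their result and of results in \cite{DGK}, reproved here by the same
idea. Their limit also accounts for the expansion of $\R^d/V$.
Islam--Weisman \cite[Section 4]{IW} relate the dimension of the face
to the singular value gaps of such a sequence. To get expansion at $V$
itself one also needs the bound on $V$, and this is what the inclusion
$I(x) \subset I(x + p/n)$ supplies.

\subsection{Outline of the paper}

Section~\ref{sec:background} describes faces and limit sets in terms
of order intervals. We prove (2) $\implies$ (1) in
Section~\ref{sec:to_cocompact} and (1) $\implies$ (2) in
Section~\ref{sec:to_expansion}. None of the results cited above is
used in the proofs. We do not revisit the applications to relatively
hyperbolic groups in \cite{Wei}.

\section{Background on cones and order intervals}
\label{sec:background}

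\subsection{Notation}

Let $|\cdot|$ be the Euclidean norm on $\R^d$ and $B$ its closed unit
ball. Fix a closed convex cone $K$, containing no line, whose interior
$K^\circ$ projects onto $\Omega$. Points of $\overline\Omega$ are
always written $[x]$ with $x \in K - \{0\}$. A \emph{lift} of
$\gamma \in \Aut(\Omega)$ is a representative $g \in \GL(d,\R)$ with
$gK = K$; it is unique up to a positive scalar. The \emph{ideal
  boundary} of a set $C \subset \Omega$ is
$\dee_i C = \overline C \cap \dee\Omega$.

Choose a linear functional $\ell$ with $\ell(y) \ge |y|$ on $K$. If
$v \in I(x)$, then $2|v| \le |x+v| + |x-v| \le 2\ell(x)$. So $I(x)$ is
a compact convex set, symmetric about $0$, and for $x,p \in K$ and any
lift $g$ we have
\begin{equation}
  \label{eq:basic}
  I(x) \subset \ell(x) B, \qquad I(x) \subset I(x+p), \qquad
  gI(x) = I(gx).
\end{equation}

\subsection{Faces}

For $[x] \in \dee\Omega$, let $V_x$ be the support of $F_\Omega([x])$.

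\begin{lem}
  \label{lem:faces}
  Let $[x] \in \dee\Omega$. A point $[y] \in \overline\Omega$ lies in
  $F_\Omega([x])$ if and only if
  \begin{equation}
    \label{eq:same_face}
    x - \eps y \in K \quad\text{and}\quad y - \eps x \in K
    \qquad\text{for some } \eps \in (0,1).
  \end{equation}
  Moreover, $I(x)$ is a neighborhood of $0$ in $V_x$.
\end{lem}
\begin{proof}
  For $[y] \ne [x]$, condition \eqref{eq:same_face} says that the
  segment between these points extends past both ends within
  $\overline\Omega$. The extended segment has a boundary point in its
  interior, so it lies in $\dee\Omega$. This gives the first claim.

  If \eqref{eq:same_face} holds, then $\eps y \in I(x)$. Conversely,
  if $v \in I(x)$, then $y = x + v/2$ satisfies \eqref{eq:same_face}
  with $\eps = 1/2$. Hence $I(x)$ spans $V_x$, and a symmetric convex
  set is a neighborhood of $0$ in its span.
\end{proof}

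\subsection{Rays and limit sets}

In the next two lemmas, $\Gamma \subset \Aut(\Omega)$ acts with
compact quotient on a nonempty invariant convex set
$C \subset \Omega$. Then some compact subset of $\Omega$ meets every
orbit in $C$. Fix $[p]$ in the relative interior of $C$.

\begin{lem}
  \label{lem:ray}
  Let $[x] \in \dee_i C$ and put $x_n = x + p/n$. There are lifts
  $g_n$ of elements of $\Gamma$ and a constant $M$ such that the
  vectors $g_nx_n$ stay in a compact subset of $K^\circ$, and
  \begin{equation}
    \label{eq:ray}
    g_n I(x_n) \subset MB, \qquad g_n^{-1}B \subset M I(x_n).
  \end{equation}
\end{lem}
\begin{proof}
  By convexity $[x_n] \in C$. Move these points into a compact subset
  of $\Omega$ by elements of $\Gamma$, and choose the lifts so that
  $|g_nx_n| = 1$. The vectors $g_nx_n$ then stay in a compact subset
  of $K^\circ$, so $M^{-1}B \subset I(g_nx_n) \subset MB$ for some
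  $M$. Finally, $I(g_nx_n) = g_nI(x_n)$.
\end{proof}

\begin{lem}
  \label{lem:limit_set}
  The set $\limset$ is the union of the faces of $\dee_i C$.
\end{lem}
\begin{proof}
  Let $[y] \in \limset$, so that $h_nq \to y$ for some $q \in K^\circ$
  and lifts $h_n$ of elements of $\Gamma$. Choose $\eps \in (0,1)$
  with $p - \eps q$ and $q - \eps p$ in $K$. The vectors
  $\eps h_np \in I(h_nq)$ are bounded, so $h_np \to x$ along a
  subsequence. In the limit we get \eqref{eq:same_face}, which forces
  $x \ne 0$. Thus $[x] \in \overline C$ lies in the same face as
  $[y]$.

  Conversely, let $[x] \in \dee_i C$, and let $[y]$ satisfy
  \eqref{eq:same_face}. Take $x_n$ and $g_n$ from Lemma~\ref{lem:ray},
  and put $y_n = y + p/n$. Then $\eps y_n \in I(x_n)$ and
  $y_n \in \eps x_n + K$. By the first relation and \eqref{eq:ray},
  $g_ny_n$ converges along a subsequence to some $q$. By the second,
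  $q \in K^\circ$. The maps $g_n^{-1}$ are bounded, since
  $g_n^{-1}B \subset MI(x+p)$. So along this subsequence
  \[
    g_n^{-1}q = y_n + g_n^{-1}(q - g_ny_n) \longrightarrow y,
  \]
  and $[y] \in \limset$.
\end{proof}

\section{From expansion to convex cocompactness}
\label{sec:to_cocompact}

\subsection{The derivative on the Grassmannian}

The tangent space to $\Gr(k,d)$ at $V$ is $\Hom(V,\R^d/V)$, where
$\R^d/V$ carries the quotient Euclidean norm. The Hilbert--Schmidt
norm on these spaces defines the \emph{standard} Riemannian
metric. For $g \in \GL(d,\R)$, put
\[
  a(g,V) = \max_{v \in V \cap B} |gv|, \qquad
  b(g,V) = \max_{w \in B} \dist(g^{-1}w, V).
\]
Rescaling $g$ by $t > 0$ multiplies $a$ by $t$ and $b$ by $1/t$, so
\[
  c(\gamma,V) = a(g,V)\, b(g,V)
\]
depends only on the class $\gamma \in \PGL(d,\R)$ of $g$.

\begin{lem}
  \label{lem:derivative}
  For the standard metric, the derivative of $\gamma^{-1}$ at
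  $\gamma V$ has norm $c(\gamma,V)$. Consequently, if $\gamma$ is
  $\lambda$-expanding near $V$, then $c(\gamma,V) \le 1/\lambda$; and
  if $c(\gamma,V) < 1/\lambda$, then $\gamma$ is $\lambda$-expanding
  near $V$.
\end{lem}
\begin{proof}
  Let $h:\R^d/gV \to \R^d/V$ be induced by $g^{-1}$. The maps $g|_V$
  and $h$ have operator norms $a = a(g,V)$ and $b = b(g,V)$. The
  derivative in question is
  \[
    \psi \longmapsto h \circ \psi \circ g|_V,
    \qquad \psi \in \Hom(gV, \R^d/gV),
  \]
  so its norm is at most $ab$. Take unit vectors $v \in V$ and
  $w \in \R^d/gV$ with $|gv| = a$ and $|hw| = b$. The map
  $\psi = \langle\,\cdot\,, gv\rangle w$ has norm $a$, and its image
  under the derivative sends $v$ to a vector of length $a^2b$. So the
  norm is exactly $ab$.

  Now $\gamma$ is $\lambda$-expanding near $V$ precisely when
  $\gamma^{-1}$ is $(1/\lambda)$-Lipschitz near $\gamma V$. Both
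  consequences follow, the second by the mean value inequality on a
  small geodesically convex ball.
\end{proof}

\begin{lem}
  \label{lem:uniform}
  Let $\Lambda \subset \dee\Omega$ be invariant under
  $\Gamma \subset \Aut(\Omega)$. For any choice of Riemannian metrics,
  $\Gamma$ is uniformly expanding at the faces of $\Lambda$ if and
  only if $\inf_{\gamma \in \Gamma} c(\gamma,V_x) = 0$ for every
  $[x] \in \Lambda$.
\end{lem}
\begin{proof}
  By compactness, the chosen metrics are $L$-bilipschitz to the
  standard ones for some $L$. Suppose the expansion is uniform with
  constant $\lambda > 1$. Since $\Gamma$ permutes the faces of
  $\Lambda$, we can compose $n$ expanding elements, each chosen for
  the image of the face under the previous ones. The product $\gamma$
  is $\lambda^n$-expanding near $V_x$, so
  $c(\gamma,V_x) \le L^2\lambda^{-n}$ by Lemma~\ref{lem:derivative}.
  Conversely, by the same lemma, an element with
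  $c(\gamma,V_x) < 1/(2L^2)$ is $2$-expanding near $V_x$ for the
  chosen metric.
\end{proof}

\subsection{Pushing points away from the boundary}

For $p \in K$, let $r(p) = \dist(p,\dee K)$. This is the largest $r$
with $p + rB \subset K$. The function
\[
  \rho([p]) = r(p)/|p|
\]
on $\overline\Omega$ is positive on $\Omega$, and is at most $1$
because $0 \in \dee K$.

\begin{lem}
  \label{lem:push}
  Let $[x] \in \dee\Omega$ and $\gamma \in \Aut(\Omega)$, with
  $c(\gamma,V_x) < 1$. There is $\lambda > 1$ such that
  $\rho(\gamma z) \ge \lambda\rho(z)$ for all $z$ in a neighborhood of
  $[x]$ in $\overline\Omega$.
\end{lem}
\begin{proof}
  Choose the lift $g$ of $\gamma$ with
  $a(g,V_x) = b(g,V_x) = \theta < 1$, and fix
  $\lambda \in (1,1/\theta)$. Since $|gx| \le \theta|x|$, we have
  $\lambda|gp| \le |p|$ for $p$ near $x$. It remains to show that
  $r(gp) \ge r(p)$ for $p \in K$ near $x$.

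  The orthogonal projection of $g^{-1}B$ to $V_x$ is bounded, so
  Lemma~\ref{lem:faces} gives $R > 0$ with
  \[
    g^{-1}B \subset R\,I(x) + \theta B.
  \]
  Let $p \in K$ satisfy $R|p-x| \le (1-\theta)/2$, and put
  $r = r(p)$. As $x \in \dee K$, we also have $Rr \le
  (1-\theta)/2$. Given $w \in B$, write $g^{-1}w = Rv + u$ with
  $v \in I(x)$ and $|u| \le \theta$. Then
  \[
    p + r g^{-1}w = Rr\,(x+v) + (1-Rr)
    \left(p + r\,\frac{u + R(p-x)}{1-Rr}\right).
  \]
  The fraction has norm at most $1$, since
  $|u + R(p-x)| \le (1+\theta)/2 \le 1 - Rr$. The right side is
  therefore a convex combination of two points of $K$. Applying $g$
  gives $gp + rB \subset K$, as required.
\end{proof}

\begin{prop}
  \label{prop:cocompact}
  Let $\Gamma \subset \Aut(\Omega)$ preserve a set $C$ which is closed
  in $\Omega$. Suppose that for each $[x] \in \dee_i C$ some
  $\gamma \in \Gamma$ has $c(\gamma,V_x) < 1$. Then $C/\Gamma$ is
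  compact.
\end{prop}
\begin{proof}
  By Lemma~\ref{lem:push}, the compact set $\dee_i C$ is covered by
  finitely many open subsets $U_j$ of $\overline\Omega$, for which
  there are $\gamma_j \in \Gamma$ and a common $\lambda > 1$ with
  $\rho \circ \gamma_j \ge \lambda\rho$ on $U_j$. The set
  $D = \overline C - \bigcup_j U_j$ is a compact subset of $C$. If an
  orbit in $C$ missed $D$, we could move along it indefinitely,
  multiplying $\rho$ by at least $\lambda$ at every step. This is
  impossible, because $0 < \rho \le 1$ on $C$. So every orbit in $C$
  meets $D$.
\end{proof}

\begin{proof}[Proof of \textup{(2)} $\implies$ \textup{(1)} in
  Theorem~\ref{thm:main}]
  The convex hull $Q$ of $\Lambda$ is compact. So $C = Q \cap \Omega$
  is nonempty, convex, invariant and closed in $\Omega$, and
  $\overline C = Q$. Let $z \in Q \cap \dee\Omega$, and let $H$ be a
  supporting hyperplane at $z$. When $z$ is written as a convex
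  combination of points of $\Lambda$ with positive weights, all those
  points lie in $H$. Boundary-convexity then gives $z \in
  \Lambda$. Hence $\dee_i C = \Lambda$.

  By Lemma~\ref{lem:uniform} and Proposition~\ref{prop:cocompact},
  $C/\Gamma$ is compact. Since $\Lambda$ contains its faces,
  Lemma~\ref{lem:limit_set} gives $\limset = \Lambda$, and therefore
  $\Cor = C$. This proves (1), and also the last assertion of the
  theorem.
\end{proof}

\begin{remark}
  \label{rem:hausdorff}
  The expansion hypothesis was used only to find an element with
  $c(\gamma,V_x) < 1$ at each face. For the standard metrics,
  Lemma~\ref{lem:derivative} provides one without any uniformity.

  The same is true for the Hausdorff distance on $\Gr(k,d)$ induced by
  the angle metric on $\RP^{d-1}$. The Hausdorff distance from $V$ to
  the graph of $\varphi:V \to V^\perp$ is
  $\arctan\|\varphi\|_{\mathrm{op}}$. So if $\gamma$ is
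  $\lambda$-expanding near $V$ for this distance, its derivative at
  $V$ multiplies operator norms by at least $\lambda$. The computation
  in Lemma~\ref{lem:derivative} holds unchanged for the operator norm,
  and gives $c(\gamma,V) \le 1/\lambda$. Lemma~\ref{lem:uniform} also
  holds for this distance, which is bilipschitz to the standard one.
\end{remark}

\section{From cocompactness to expansion}
\label{sec:to_expansion}

\begin{prop}
  \label{prop:expansion}
  If $\Gamma \subset \Aut(\Omega)$ acts with compact quotient on a
  nonempty invariant convex set $C \subset \Omega$, then $\Gamma$ is
  uniformly expanding at the faces of $\dee_i C$.
\end{prop}
\begin{proof}
  Let $[x] \in \dee_i C$, and take $x_n$, $g_n$ and $M$ from
  Lemma~\ref{lem:ray}. By Lemma~\ref{lem:faces},
  $V_x \cap B \subset R\,I(x)$ for some $R$. Since
  $I(x) \subset I(x_n)$, the first inclusion in \eqref{eq:ray} gives
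  \[
    a(g_n,V_x) \le RM.
  \]
  The compact sets $I(x_n)$ decrease with $n$. Because $K$ is closed,
  their intersection is $I(x)$, which lies in $V_x$. So the second
  inclusion in \eqref{eq:ray} gives
  \[
    b(g_n,V_x) \le M \max_{v \in I(x_n)} \dist(v,V_x)
    \longrightarrow 0.
  \]
  Thus $c([g_n],V_x) \to 0$, and Lemma~\ref{lem:uniform} applies.
\end{proof}

\begin{proof}[Proof of \textup{(1)} $\implies$ \textup{(2)} in
  Theorem~\ref{thm:main}]
  Put $\Lambda = \limset$ and $C = \Cor$. The set $\Lambda$ is
  invariant, and its convex hull meets $\Omega$ by assumption. Each
  point of $\Lambda$ is the endpoint of a ray in $C$, so
  $\Lambda \subset \dee_i C$. On the other hand, $\Lambda$ is the
  union of the faces of $\dee_i C$ by Lemma~\ref{lem:limit_set}. Hence
  $\Lambda = \dee_i C$, and this set is closed and contains all of its
  faces. It is boundary-convex, since
  $\Lambda \cap H = \overline C \cap H$ for every supporting
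  hyperplane $H$. Proposition~\ref{prop:expansion} gives the uniform
  expansion.
\end{proof}

Propositions~\ref{prop:cocompact} and~\ref{prop:expansion}, together
with Lemma~\ref{lem:uniform}, also recover the version of the theorem
for arbitrary closed convex sets \cite[Propositions 3.4 and
5.1]{Wei}. The case $C = \Omega$ characterizes the groups which divide
$\Omega$.

\begin{cor}
  Let $C$ be a nonempty closed convex subset of $\Omega$, invariant
  under $\Gamma \subset \Aut(\Omega)$. Then $C/\Gamma$ is compact if
  and only if $\Gamma$ is uniformly expanding at the faces of
  $\dee_i C$.
\end{cor}

\end{document}
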